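# Convergence of the natural polynomial method for Kerr quasi-normal modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** London and Foucoin showed that a family of "natural" polynomials turns Teukolsky's radial equation into a tridiagonal matrix. The existence of these polynomials was checked only numerically, and truncations of the matrix were expected to suffer from spectral pollution. We prove that, apart from an explicit discrete set of frequencies, the polynomials exist for all large degrees and the truncations converge to the exact radial spectrum, with the correct multiplicities and without pollution. We also find the leading error of each simple eigenvalue, including its constant. For an $N\times N$ matrix it decays as $\exp[-12\,\mathrm{Re}(-i\delta\omega)^{1/3}N^{2/3}]$, up to an explicit power of $N$, where $\delta=\sqrt{M^2-a^2}$. This is asymptotically faster than Leaver's continued fraction. The results hold for $-\pi<\arg\omega<2\pi$, and so remain valid on and behind the negative imaginary axis.

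## I. Introduction

The ringdown of a Kerr black hole is described by its quasi-normal modes (QNMs), whose radial dependence obeys Teukolsky's radial equation [1]. London constructed a complex bilinear product under which this equation is symmetric [2]. London and Foucoin (hereafter LF) then showed that the orthogonal polynomials of that product make the equation exactly tridiagonal [3].

Tridiagonalization is an algebraic statement. It does not say whether a finite piece of the matrix approximates the differential equation. The present work settles this by answering three questions.

*Do the natural polynomials exist?* – Their weight is complex, so the Gram-Schmidt process may meet a polynomial of zero norm. Foucoin and London identified them as Pollaczek-Jacobi polynomials with complex parameters, and verified numerically that several identities of the real case persist [4]. Rigorous large-degree results for this family assume a positive weight [5,6]. Complex weights have been treated in related problems, including a Laguerre weight with an essential singularity [7] and an oscillatory weight on an interval [8].

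Here, existence is proved for all large degrees. Outside a countable set of frequencies, it is proved for every degree.

*Does truncation pollute the spectrum?* – LF observed that the off-diagonal matrix elements grow as fast as the diagonal ones. They concluded that truncation causes spectral pollution, and they checked their eigenvalues against Leaver's continued fraction [3,9].

Here, it is shown that spurious eigenvalues have no finite accumulation point. They can occur at finite $N$, but they leave every bounded set as $N$ grows.

*How fast does the method converge, and for which frequencies?* – The truncation error of Leaver's fraction is governed by $\exp[-8\,\mathrm{Re}(-i\delta\omega N)^{1/2}]$, and remainder estimates of fixed order gain only powers of $N$ [9,10]. This exponential ceases to decay on the negative imaginary axis. Gajic and Warnick have defined QNMs rigorously and related them to Leaver's condition [11]. Very recently, modes behind the axis were found numerically with a related polynomial basis, where pollution was controlled by comparing truncations [12].

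Here, an asymptotic formula for the error is proved. Its exponent is of order $N^{2/3}$, and it holds up to a quarter turn beyond either side of the axis.

## II. Scope and organization

**Scope** – We consider subextremal Kerr black holes, including Schwarzschild, with any azimuthal number $m$ and any spin weight $s$ with $2s\in\mathbb Z$. All results are analytic; no numerical computations are reported. We use $G=c=1$. In estimates, $c$ and $C$ denote positive constants independent of the degree. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $|x/y|$ is bounded above and below.

**Organization** – Section III defines the problem and states the results. Section IV constructs the polynomials of large degree. Section V computes the expansion coefficients of a distinguished radial function. Section VI deduces convergence, and Sec. VII discusses what remains open.

## III. Preliminaries

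**The radial problem** – Let $r_\pm=M\pm\delta$, $\kappa=\delta/(2Mr_+)$, $\Omega_H=a/(2Mr_+)$ and $\xi=(r-r_+)/(r-r_-)$. Once the QNM boundary behavior is factored out, the radial equation is $\mathcal Lf=Af$, where $A$ is the separation constant and [2,3]

$$
\mathcal Lf=\frac{(pWf')'}{W}+[C_0+C_1(1-\xi)]f,\qquad p=\xi(1-\xi)^2,\qquad W=\xi^\alpha(1-\xi)^\beta e^{-t/(1-\xi)}. \tag{1}
$$

In Eq. (1),

$$
t=-4i\delta\omega,\qquad \alpha=-s-\frac{i(\omega-m\Omega_H)}{\kappa},\qquad \beta=2s-4iM\omega,
$$

and $C_1=-(1-4iM\omega)(1+2s+\alpha)$. The constant $C_0$ is a polynomial in $\omega$ that only shifts $A$. In LF's notation, $(\alpha,\beta,t)=(\mathrm B_0,\mathrm B_1,-\mathrm B_2)$. On monomials,

$$
\mathcal L\xi^j=\gamma_j\xi^{j+1}+\text{lower powers},\qquad \gamma_j=j(j+\alpha+\beta+2)-C_1. \tag{2}
$$

We call the parameters *admissible* if

$$
t\ne0,\qquad |\arg t|<\tfrac{3\pi}{2},\qquad \alpha\notin\mathbb Z,\qquad \gamma_j\ne0\ \text{ for all } j\ge0. \tag{3}
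$$

Here $t$ lies on the Riemann surface of the logarithm, and $|\arg t|<\pi$ is the physical sheet. For Kerr, $\gamma_j=(j+1-4iM\omega)(j+1+2s+\alpha)$. Thus every frequency with $-\pi<\arg\omega<2\pi$ is admissible unless $\omega\in m\Omega_H+i\kappa(s+\mathbb Z)$ or $4iM\omega\in\{1,2,\dots\}$. Equation (3) is assumed from now on.

**The scalar product** – Put $\theta=\frac13\arg t\in(-\frac\pi2,\frac\pi2)$ and $z=\xi/(1-\xi)$. We use two disjoint contours,

$$
\Gamma:\ z\in e^{-2i\theta}(0,\infty),\qquad \Gamma':\ \xi\in1+e^{2i\theta}(0,\infty).
$$

The first runs from $\xi=0$ to $1$, and the second from $1$ to $\infty$. Subscripts $\pm$ denote boundary values from the left and right. Define

$$
\langle f|g\rangle=\int_\Gamma fg\,W\,d\xi,\qquad \mathcal Cf(\eta)=\frac1{2\pi i}\Big\langle f\,\Big|\,\frac1{\xi-\eta}\Big\rangle. \tag{4}
$$

Powers take their principal values, and the integral at $\xi=0$ is defined by continuation in $\alpha$. It converges at $\xi=1$ because $\arg(tz)=\theta$. The moments are $e^{-t}\Gamma(\alpha+j+1)U(\alpha+j+1,-\beta,t)$, with $U$ Tricomi's function, so this is the product of Refs. [2,3].

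Let $\mathcal H$ consist of the functions that are analytic near $\Gamma\cup\{0\}$ and bounded on $\Gamma$ together with each derivative. Integration by parts shows that $\mathcal L$ is symmetric on $\mathcal H$.

Polynomials are *total* in $\mathcal H$, meaning that only $f=0$ is orthogonal to all of them. Indeed, for such an $f$, the transform $\mathcal Cf$ vanishes near infinity and hence everywhere off $\overline\Gamma$. Its jump $fW$ is then zero.

**The exact spectrum** – The local theory of singular points [13] provides three solutions of $\mathcal Lf=Af$, each entire in $A$:

- $g_A$ is analytic at the horizon, with $g_A(0)=1$.
- $f_A$ tends to $1$ as $\xi\to1$ along $\Gamma$, with bounded derivatives. It is the outgoing solution, continued analytically from $\mathrm{Im}\,\omega>0$.
- $H_A$ is the incoming solution fixed by

$$
H_A=(\xi-1)^{-\beta}e^{t/(1-\xi)}\,[1+O(\xi-1)],\qquad \xi\to1. \tag{5}
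$$

Equation (5) holds in a sector about $\Gamma'$, uniformly for bounded $A$. The *radial eigenvalues* are the zeros of the Wronskian

$$
F(A)=pW\,(g_Af_A'-g_A'f_A),
$$

counted with multiplicity.

**The truncated problem** – Let $\mathcal P_N$ be the polynomials of degree less than $N$. If the product is nondegenerate on $\mathcal P_N$, let $\pi_N$ be the orthogonal projection onto $\mathcal P_N$, and set $\hat L_N=\pi_N\mathcal L|_{\mathcal P_N}$. In the basis of natural polynomials, $\hat L_N$ is the leading $N\times N$ block of LF's tridiagonal matrix.

**Main results** – Define

$$
\epsilon_N=t\left(\frac{4N}{t}\right)^{2\beta/3}\exp\Big[-\frac{2t}{3}-3\,(16\,tN^2)^{1/3}\Big]. \tag{6}
$$

We will prove the following for all admissible parameters.

*(i) Existence.* For all large $n$, the natural polynomial of degree $n$ exists and has nonzero norm, and $\hat L_n$ is defined. For fixed $M,a,s,m$ and all but countably many $\omega$, this holds for every $n$.

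*(ii) No pollution.* There are constants $D_N\neq0$ and an entire function $E$, with the same zeros and multiplicities as $F$, such that

$$
D_N^{-1}\det(A-\hat L_N)\to E(A) \tag{7}
$$

uniformly on bounded sets. Hence, for large $N$, any disk whose boundary avoids the radial eigenvalues contains exactly as many eigenvalues of $\hat L_N$ as radial eigenvalues.

*(iii) Sharp error.* Let $A_*$ be a simple radial eigenvalue with eigenfunction $f_*$, and let $A_N$ be the eigenvalue of $\hat L_N$ that tends to it. The jump of $f_*$ across $\Gamma'$ is $\mu H_{A_*}$, with a Stokes multiplier $\mu\ne0$. Moreover $\langle f_*|f_*\rangle\neq0$, and

$$
\boxed{\;A_N-A_*\sim\frac{\mu^2}{\langle f_*|f_*\rangle}\,\epsilon_N\;} \tag{8}
$$

At an eigenvalue of multiplicity $d$, the error is $\asymp|\epsilon_N|^{1/d}$.

*(iv) Radial functions.* For simple $A_*$, the suitably normalized eigenvectors converge to $f_*$ uniformly on each real interval $0\le\xi\le\xi_0<1$. The error is $O(|\epsilon_N|^{1/2}e^{CN^{1/3}})$.

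*(v) QNM frequencies.* Let $A(\omega)$ be an analytic branch of the angular eigenvalue on a disk of admissible frequencies, with $F(A(\omega))\not\equiv0$. The zeros of $\det(A(\omega)-\hat L_N(\omega))$ converge to the QNM frequencies in the sense of (ii). At a simple QNM frequency $\omega_*$, the error is $\asymp\epsilon_N(\omega_*)$.

## IV. Natural polynomials of large degree

In this section, the polynomials are constructed from the Riemann-Hilbert problem of Fokas, Its and Kitaev [14]. We use the Deift-Zhou method with the Airy and Bessel models of Refs. [15,16]. The step particular to our problem is the choice of contours. They follow curves on which the leading phase is real, so one construction covers all $|\theta|<\pi/2$.

**Factoring the weight** – For degree $n$, set

$$
b=(4n/t)^{2/3},\qquad \Lambda=tb,\qquad v=(1-b/z)^{1/2},\qquad v_0=(1+b)^{1/2}.
$$

Then $\arg b=-2\theta$, $\arg\Lambda=\theta$, $\Lambda b^{1/2}=4n$ and $\Lambda\asymp v_0^2\asymp n^{2/3}$. Also,

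$$
\xi=\frac{b}{v_0^2-v^2},\qquad 1-\xi=\frac{1-v^2}{v_0^2-v^2},\qquad \frac{t}{1-\xi}=t+\frac{\Lambda}{1-v^2}. \tag{9}
$$

We call the part $0\le z/b\le1$ of $\overline\Gamma$ the *band*. Its complement is the half-plane $\mathrm{Re}\,v>0$, and its left side is the positive imaginary axis. The rest of $\Gamma$ is $0<v<1$. The points $\xi=0,1,\infty$ become $v=\infty,1,v_0$.

By Eq. (9), the function

$$
G(v)=b^{-\alpha/2}e^{t/2}\,\frac{(v_0+v)^{\alpha+\beta}}{(1+v)^\beta}\Big(\frac{v_0+v}{v_0-v}\Big)^{n}e^{\Lambda/(2+2v)} \tag{10}
$$

satisfies $G_+G_-W=1$ on the band. As $\xi\to\infty$, we have $G\sim k_n\xi^n$, with

$$
k_n=b^{-\alpha/2}e^{t/2}\frac{(2v_0)^{\alpha+\beta}}{(1+v_0)^{\beta}}\Big(4+\frac4b\Big)^ne^{\Lambda/(2+2v_0)},\qquad \frac{k_{n+1}}{k_n}\to4. \tag{11}
$$

We also need

$$
Z=WG^2=\Big(\frac{1-v}{1+v}\Big)^\beta\Big(\frac{v_0+v}{v_0-v}\Big)^{2n+\alpha+\beta}e^{\Lambda v/(v^2-1)}, \tag{12}
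$$

continued from $v=0$. For bounded $v$, Taylor expansion gives

$$
n\log\frac{v_0+v}{v_0-v}=\frac{\Lambda v}2-\frac{tv}4+\frac{tv^3}6+O(n^{-2/3}). \tag{13}
$$

Therefore $Z=e^{\Lambda\psi+\rho}$, where $\psi=v^3/(v^2-1)$. The remainder $\rho$ is odd near $v=0$, and is bounded uniformly in $n$ on compact sets avoiding $\pm1$.

**Contours** – Parametrize $\Gamma'$ by $\xi=1+y/b$ with $y>0$. Then $v^2=1+(y^{-1}+b^{-1})^{-1}$. Since $|2\theta|<\pi$, it follows that on $\Gamma'$,

$$
\arg v\text{ lies between }0\text{ and }-\theta,\qquad |v|^2\asymp1+\min(y,|b|). \tag{14}
$$

Fix $\lambda\ge4$ such that $|v|<\lambda|v_0|/2$ on $\Gamma'$. Fix also angles $\vartheta_-<\min(0,-\theta)$ and $\vartheta_+>\max(0,-\theta)$, with $|\vartheta_\pm|<\pi/2$ and $|\vartheta_\pm+\theta|<\pi/2$. The identity $|1-w|^2=|1+w|^2-4\,\mathrm{Re}\,w$, applied to $w=v/v_0$, gives

$$
\Big|\frac{v_0-v}{v_0+v}\Big|^n\le e^{-c|\Lambda v|}\qquad\text{for }\ \vartheta_-\le\arg v\le\vartheta_+,\quad |v|\le\lambda|v_0|. \tag{15}
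$$

So, for a large fixed $v_1$, we have $|Z^{-1}|\le Ce^{-c|\Lambda v|}$ on the rays $\arg v=\vartheta_\pm$, $v_1\le|v|\le\lambda|v_0|$.

To join these rays to the origin, write $1/v=x_1+ix_2$ and note that $1/\psi=v^{-1}-v^{-3}$. On the hyperbola $3x_1^2-x_2^2=1$, $x_1>0$, this equals $x_1(8x_1^2-2)>0$. In the $v$-plane, the hyperbola is a loop that leaves $0$ at angles $\pm\pi/3$, surrounds $v=1$, and crosses the real axis at $\sqrt3$. We also have $\psi>0$ on $(1,\infty)$, and $\psi\sim v$ for large $v$.

Let $\Sigma_+$ follow the upper half of the loop almost to $\sqrt3$, and then run just above the real axis to $|v|=v_1$. It follows that circle to $\arg v=\vartheta_+$ and continues along the ray. Define $\Sigma_-$ likewise below the axis, and orient both from $\infty$ to $0$. These curves are independent of $n$, and $\mathrm{Re}(e^{i\theta}\psi)>0$ on them for $v\neq0$. For any small fixed $v_a>0$, we obtain

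$$
\begin{aligned}
|Z^{-1}|&\le Ce^{-c|\Lambda v|}&&\text{on }\Sigma_\pm,\quad v_a\le|v|\le\lambda|v_0|,\\
|Z|&\le Ce^{-c|\Lambda|/(1-v)}&&\text{for }v_a\le v<1.
\end{aligned} \tag{16}
$$

The regions between $\Sigma_\pm$ and the imaginary axis are the upper and lower *lenses*. The points $v=1$ and $v=v_0$ lie outside them. For large $n$ so does $\Gamma'$, by Eq. (14) and because $v\to\sqrt{1+y}$ for bounded $y$.

**The Riemann-Hilbert problem** – We seek a matrix $Y$, analytic off $\overline\Gamma$, with

$$
Y_+=Y_-\begin{pmatrix}1&W\\0&1\end{pmatrix}\quad\text{on }\Gamma. \tag{17}
$$

Write $Y=S\,\Theta\,G^{\sigma_3}$, with $\sigma_3=\mathrm{diag}(1,-1)$. Here $\Theta=\left(\begin{smallmatrix}1&0\\ \pm1/Z&1\end{smallmatrix}\right)$ in the upper and lower lenses, and $\Theta=I$ elsewhere. Equation (17) holds if $S$ has the jumps

$$
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on the band},\qquad
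\begin{pmatrix}1&0\\ 1/Z&1\end{pmatrix}\text{ on }\Sigma_\pm,\qquad
\begin{pmatrix}1&Z\\0&1\end{pmatrix}\text{ on }0<v<1. \tag{18}
$$

We first build an approximate solution $S_0$. For $v_a<|v|<\lambda|v_0|$, take $S_0=X$, where

$$
X=v^{-\sigma_3/2}X_0,\qquad X_0=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix}.
$$

This matrix has the correct jump on the band.

**The Airy endpoint** – For $|v|<v_a$, let $\tau=(3\Lambda/4)^{2/3}v^2(1-v^2)^{-2/3}$, so that $\frac43\tau^{3/2}=-\Lambda\psi$. The Airy model $\Psi(\tau)$ of Ref. [15] is locally bounded and has the jumps (18), with $Z=1$, on the rays $\arg\tau=\pi,\pm2\pi/3,0$ respectively. At infinity,

$$
\Psi=\tau^{-\sigma_3/4}X_0\,[I+O(\tau^{-3/2})]\,e^{-\frac23\tau^{3/2}\sigma_3}.
$$

Our contours map to these rays rotated by $2\theta/3$. We rotate the model's rays by analytic continuation. This preserves its expansion, since the triangular jumps remain exponentially small when $|2\theta/3|<\pi/3$. Set

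$$
S_0=\big[Xe^{\rho\sigma_3/2}X_0^{-1}\tau^{\sigma_3/4}\big]\,\Psi(\tau)\,Z^{-\sigma_3/2}.
$$

The bracket has no jump because $\rho$ is odd. It is $O(|z-b|^{-1/2})$, and hence analytic. Thus $S_0$ has the jumps (18), and $S_0X^{-1}=I+O(n^{-2/3})$ on $|v|=v_a$.

**The horizon** – For $|v|>\lambda|v_0|$, define

$$
2\varphi=(2n+\alpha+\beta)\log\frac{v+v_0}{v-v_0}+\beta\log\frac{v-1}{v+1}+\frac{\Lambda v}{v^2-1},
$$

which is odd and vanishes at $v=\infty$. In the two lenses, $Z=e^{\pm i\pi\alpha}e^{2\varphi}$. Hence $\mathcal G=Ge^{-\varphi}$ is a constant multiple of $W^{-1/2}$, with $\mathcal G_+=e^{i\pi\alpha}\mathcal G_-$ and $\mathcal G_+\mathcal G_-W=1$. The function $v\varphi$ is analytic in $\xi$ and has no zeros. Set

$$
S_0=(v\varphi)^{-\sigma_3/2}B\,e^{-\varphi\sigma_3}\Theta^{-1},\qquad
B=\sqrt\pi\begin{pmatrix}\varphi I_\alpha'(\varphi)&\varphi K_\alpha'(\varphi)/(\pi i)\\ iI_\alpha(\varphi)&K_\alpha(\varphi)/\pi\end{pmatrix}. \tag{19}
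$$

We use the connection formulas $K_\alpha(e^{\pm i\pi}\varphi)=e^{\mp i\pi\alpha}K_\alpha(\varphi)\mp\pi iI_\alpha(\varphi)$ [13]. Since $\varphi_+=e^{-i\pi}\varphi_-$, they show that $B\mathcal G^{\sigma_3}$ satisfies Eq. (17), so $S_0$ satisfies Eq. (18). They also show that, in the lenses, $\Theta^{-1}$ replaces $I_\alpha(\varphi)$ by $\mp K_\alpha(e^{\pm i\pi}\varphi)/(\pi i)$.

On $|v|=\lambda|v_0|$ we have $\varphi\sim2n\,\mathrm{artanh}(v_0/v)$. Its argument stays in a compact subset of $(-\pi,0)$ in the upper lens, of $(0,\pi)$ in the lower lens, and of $(-\pi/2,\pi/2)$ between them. The large-argument Bessel expansions therefore give $S_0=X[I+O(1/n)]$. On this circle, too,

$$
S_0X^{-1}=I+O(|v_0|/n)=I+O(n^{-2/3}).
$$

**The exact solution** – Put $S=RS_0$ and work in the variable $\zeta=z/b$. The required jump of $R$ is $I+O(n^{-2/3})$ on the two circles. On the remaining arcs, Eq. (16) makes it exponentially close to $I$ in $L^1\cap L^\infty$.

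The contour consists of fixed arcs and one shrinking circle, of radius $\asymp n^{-2/3}$. Its length inside any disk is at most a fixed multiple of the disk's radius. The Cauchy operator is therefore bounded on $L^2$ uniformly in $n$ [17]. A Neumann series gives a solution with $R(\infty)=I$ and $\|R_--I\|_2=O(n^{-2/3})$ [15].

For a pointwise bound, note that the jumps are analytic and obey the same estimates near the contour. We may thus move the contour to a distance $c\max(|\zeta|,n^{-2/3})$ from any given point $\zeta$. In the Cauchy integral for $R-I$, the small circle then contributes at most $Cn^{2/3}(n^{-4/3}+n^{-5/3})$, by the Cauchy-Schwarz inequality. The other parts contribute $O(n^{-2/3})$. Hence $R=I+O(n^{-2/3})$ uniformly.

Now multiply $S$ on the left by $S(v_0)^{-1}$, and define $P_n=Y_{11}$ and $Q_n=Y_{12}$. The function $P_n$ has no jump and is bounded near $z=b$ and $\xi=1$. By Eq. (19), it is analytic at $\xi=0$. It is therefore a polynomial with leading term $k_n\xi^n$.

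Near $\xi=0$, both $Q_n$ and $\mathcal CP_n$ have the form (analytic) $+\ \xi^\alpha\times$(analytic). Their difference has no jump, so it is analytic there. It is also bounded near $z=b$ and $\xi=1$, and it vanishes at infinity. Thus $Q_n=\mathcal CP_n$. Finally, $Q_n=S_{12}/G=O(\xi^{-n-1})$ at infinity, which says that $P_n$ is orthogonal to $\mathcal P_n$.

**Estimates** – Outside the lenses, for $1\le|v|\le\lambda|v_0|$, multiplying out $X(v_0)^{-1}R(v_0)^{-1}RX$ gives

$$
GQ_n=S_{12}=\frac i2\Big(\frac{v_0}v\Big)^{1/2}\Big[1-\frac v{v_0}+O(n^{-1/3})\Big]. \tag{20}
$$

The error term is analytic and vanishes at $v_0$. Cauchy's estimate on a disk $|v/v_0-1|\le c$ then yields

$$
h_n=\langle P_n|P_n\rangle=-2\pi i\lim_{\xi\to\infty}\xi S_{12}=\frac\pi2+O(n^{-1/3}). \tag{21}
$$

For real $\xi\in(0,\xi_0]$, we have $v_0^2/v^2=-z\,[1+O(n^{-2/3})]$. So $v_0/v$ is within $O(n^{-2/3})$ of the imaginary axis. Hence $\log|G|$ and $\log|Z|$ are $O(n^{1/3})$ outside the horizon disk, and $\mathrm{Re}\,\varphi=O(n^{1/3})$ inside it. Inside, $\mathcal GI_\alpha(\varphi)$ and $\mathcal G\varphi I'_\alpha(\varphi)$ are bounded by $n^Ce^{|\mathrm{Re}\,\varphi|}$. It follows that

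$$
|P_n(\xi)|\le e^{Cn^{1/3}},\qquad 0\le\xi\le\xi_0. \tag{22}
$$

**Existence** – Take $N$ large, and suppose that $q\in\mathcal P_N$ is orthogonal to $\mathcal P_N$. It is also orthogonal to every $P_n$ with $n\ge N$, so $q=0$ by totality. Thus $\hat L_N$ is defined.

For a fixed degree $n$, the Gram determinant of the monomials is

$$
\frac1{n!}\int_{\Gamma^n}\prod_{i<j}(\xi_i-\xi_j)^2\prod_iW(\xi_i)\,d\xi_i .
$$

It is analytic on the connected set of admissible frequencies. For $\omega=i\nu$ with $\nu>0$, the weight is $\xi^{-s+iam/\delta}(1-\xi)^{2s}e^{-\nu\mathcal V}$, where

$$
\mathcal V=-\kappa^{-1}\log\xi-4M\log(1-\xi)+\frac{4\delta}{1-\xi}.
$$

This function has a unique, nondegenerate minimum in $(0,1)$. By Laplace's method, the determinant is nonzero for large $\nu$, so its zeros are isolated. Taking the union over $n$ completes the proof of (i).

## V. The radial problem with natural polynomials

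We now relate the truncated and exact problems. The link is a family of functions $U_A$ that solves the radial equation up to a constant.

**Characteristic polynomials** – By Eqs. (2) and (3), $\mathcal L$ raises the degree by exactly one. Every polynomial is therefore $q(\mathcal L)1$ for a unique polynomial $q$ of the same degree. In particular,

$$
\chi_n(\mathcal L)1=c_nP_n,\qquad c_n=\gamma_0\cdots\gamma_{n-1}/k_n, \tag{23}
$$

for a monic $\chi_n$ of degree $n$. This is the Lanczos process [18], started from the constant function.

The vector $1$ is cyclic for $\hat L_N$, and $\chi_N(\hat L_N)1=c_N\pi_NP_N=0$. Consequently,

$$
\chi_N(A)=\det(A-\hat L_N).
$$

**An auxiliary solution** – The point $\xi=\infty$ is a regular singularity whose exponents do not depend on $A$. Fix a positive integer $k$ with $H_A=O(\xi^{k-1})$ there, and consider

$$
\frac1{2\pi i}\int_{\Gamma'}\Big(\frac\xi\eta\Big)^k\frac{H_A(\eta)}{\eta-\xi}\,d\eta. \tag{24}
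$$

This function is analytic off $\overline{\Gamma'}$ and has jump $H_A$. Rotating $\Gamma'$ slightly shows that it grows at most polynomially, and that it and all its derivatives are bounded near $\xi=1$.

Applying $\mathcal L-A$ removes the jump. By Liouville's theorem the result is a polynomial, say $q_A(\mathcal L)1$, whose degree is bounded independently of $A$. Subtract the polynomial $\frac{q_A(\mathcal L)-q_A(A)}{\mathcal L-A}1$ from Eq. (24), and call the difference $U_A$. Then $U_A\in\mathcal H$, and

$$
(\mathcal L-A)U_A=E(A), \tag{25}
$$

where $E(A)=q_A(A)$ is independent of $\xi$. Both $U_A$ and $E$ are entire in $A$. Because of its jump, $U_A$ is never identically zero.

**The zeros of $E$** – Integrate $[pW(gU_A'-g'U_A)]'=E\,gW$ from $0$ with $g=g_A$, and from $1$ with $g=f_A$. Eliminating $U_A'$ gives

$$
F(A)\,U_A=E(A)\,V_A,\qquad V_A=f_A\int_0^\xi g_AW+g_A\int_\xi^1f_AW. \tag{26}
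$$

The function $V_A$ is never identically zero either. If $F(A)\ne0$, this follows from $(\mathcal L-A)V_A=F(A)$. If $F(A)=0$, then $g_A\in\mathcal H$ and $V_A=\langle g_A|1\rangle f_A$. In that case $\langle g_A|q(\mathcal L)1\rangle=q(A)\langle g_A|1\rangle$ for every $q$, so totality forces $\langle g_A|1\rangle\neq0$.

Near any given $A$, we can therefore evaluate Eq. (26) at a point where neither $U_A$ nor $V_A$ vanishes. This shows that $E/F$ is analytic and has no zeros.

At a radial eigenvalue, $U_*=U_{A_*}$ solves the homogeneous equation and is analytic at the horizon. Comparing jumps gives

$$
f_*=\mu\,U_*,\qquad \mu\ne0,\qquad \langle U_*|1\rangle\ne0. \tag{27}
$$

**Expansion coefficients** – Let $J_n(A)=\langle U_A|P_n\rangle$. The kernel in Eq. (24) differs from $1/(\eta-\xi)$ by a polynomial in $\xi$ of degree less than $k$. So, for large $n$,

$$
J_n=-\int_{\Gamma'}H_AQ_n\,d\xi.
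$$

We split this integral at a large fixed value $y=y_1$.

For $y>y_1$, Eqs. (10) and (20) give

$$
|H_AQ_n|\le n^Ce^{|\Lambda|}|\xi|^k\Big|\frac{v_0-v}{v_0+v}\Big|^n .
$$

Each of the $n$ factors is at most $C/|\xi|$, by Eq. (9). Use this bound for $k+2$ of them, and Eqs. (14) and (15) for the others. This part of the integral is then $O(n^Ce^{|\Lambda|(1-c\sqrt{y_1})})$, with $c$ independent of $y_1$. For large $y_1$, it is $O(e^{-2|\Lambda|})$.

For $y<y_1$, deform the path to the real segment $1<v<\sqrt{1+y_1}$, followed by a short connecting segment. On this path, Eqs. (5), (9), (10), (13) and (20) give

$$
H_AQ_n\,d\xi=i\,b^{\frac\beta2-\frac34}\,\frac{v^{1/2}\,e^{\frac t2+\frac{tv}4-\frac{tv^3}6}}{(v-1)^\beta}\;e^{-\Lambda\Phi(v)}\,[1+O(n^{-1/3})]\,dv,
$$

where

$$
\Phi(v)=\frac v2+\frac1{2(1+v)}+\frac1{v^2-1}=\frac12\Big(v+\frac1{v-1}\Big).
$$

The connecting segment is negligible. On $(1,\infty)$, the phase $\Phi$ is real and has a unique minimum, with $\Phi(2)=\frac32$ and $\Phi''(2)=1$. Since $\mathrm{Re}\,\Lambda=|\Lambda|\cos\theta>0$, Laplace's method gives

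$$
J_n(A)\sim J_n^\circ=-2i\sqrt{\frac\pi\Lambda}\;b^{\frac\beta2-\frac34}\,e^{-\frac t3-\frac32\Lambda}. \tag{28}
$$

Equation (28) is uniform for bounded $A$, and its right side does not depend on $A$. The same estimates give $\int|H_AQ_n\,d\xi|=O(J_n^\circ)$ along the deformed path.

## VI. Convergence

The remaining results follow from Eq. (28) and one exact identity, a form of the discrete Wronskian relation for three-term recurrences.

**A discrete Wronskian** – Define the polynomial

$$
q(x)=\chi_n(x)\frac{\chi_{n+1}(x)-\chi_{n+1}(A)}{x-A}-\chi_{n+1}(x)\frac{\chi_n(x)-\chi_n(A)}{x-A}.
$$

The two quotients are monic, of degrees $n$ and $n-1$. Symmetry of $\mathcal L$ and orthogonality therefore give $\langle1|q(\mathcal L)1\rangle=c_n^2h_n$. Also,

$$
(x-A)q(x)=\chi_n(A)\chi_{n+1}(x)-\chi_{n+1}(A)\chi_n(x).
$$

Set $x=\mathcal L$, apply both sides to $1$, and pair with $U_A$. By Eqs. (23) and (25),

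$$
E(A)\,c_n^2h_n=\chi_n(A)\,c_{n+1}J_{n+1}-\chi_{n+1}(A)\,c_nJ_n.
$$

Given a bounded set of $A$, choose $n_1$ so that $J_n\ne0$ there for all $n\ge n_1$. Dividing by $c_nc_{n+1}J_nJ_{n+1}$ and summing, we find

$$
\frac{\chi_N}{c_NJ_N}=\frac{\chi_{n_1}}{c_{n_1}J_{n_1}}-E\,T_N,\qquad T_N=\sum_{n=n_1}^{N-1}\frac{c_nh_n}{c_{n+1}J_nJ_{n+1}}. \tag{29}
$$

**Absence of pollution** – Equations (2), (11) and (23) give $c_n/c_{n+1}\sim4/n^2$. Together with Eqs. (21) and (28), and $b^{3/2}=4n/t$, this shows that the summand in Eq. (29) is asymptotic to

$$
\frac{2\pi}{n^2(J_n^\circ)^2}=-\frac{2\Lambda}{n\,\epsilon_n}\sim\frac1{\epsilon_n}-\frac1{\epsilon_{n+1}}.
$$

Its modulus is asymptotic to $(|\epsilon_{n+1}|^{-1}-|\epsilon_n|^{-1})/\cos\theta$. The $o(1)$ relative errors therefore add up to $o(1/\epsilon_N)$, and

$$
T_N\sim-1/\epsilon_N \tag{30}
$$

uniformly for bounded $A$.

Multiplying Eq. (29) by $\epsilon_N$ gives Eq. (7), with $D_N=c_NJ_N^\circ/\epsilon_N$. The limit is not identically zero. Otherwise every $A$ would be an eigenvalue, and symmetry and continuity would give $\langle U_A|U_{A'}\rangle=0$ for all $A,A'$. Moreover, $c_nJ_n(A)=\chi_n(A)\langle U_A|1\rangle$ for all $A$, so $\langle U_A|q(\mathcal L)1\rangle=q(A)\langle U_A|1\rangle$ for every $q$. This situation is excluded by the large-$A$ behavior of $F$, as follows.

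In the variable $x=2\,\mathrm{arsinh}\sqrt z$, the Liouville transform of Eq. (1) is $u''=(A+\mathcal W)u$. Here $\mathcal W=(\alpha^2-\frac14)x^{-2}+O(1)$ near $0$, and $\mathcal W\sim t^2e^{2x}/64$ at infinity. Along $\Gamma$, $\arg dx$ moves from $-\theta$ to $0$. Take $A\to\infty$ with $\arg A=\theta$. Away from $x=0$, $\arg\sqrt{A+\mathcal W}$ moves from $\theta/2$ to $\theta$, and does so only at large $|z|$. Thus $\mathrm{Re}(\sqrt{A+\mathcal W}\,dx)>0$ along $\Gamma$, and the Liouville-Green approximation [13] applies. At a fixed point of $\Gamma$ near the horizon, it gives $u'/u\sim-\sqrt A$ for the outgoing solution. For the horizon solution, the approximation by $x^{1/2}I_\alpha(\sqrt A\,x)$ gives $u'/u\sim+\sqrt A$. Hence $F(A)\neq0$ for such $A$.

Hurwitz's theorem now completes the proof of (ii).

**The eigenvalue error** – Let $A_N\to A_*$ be zeros of $\chi_N$. At $A_*$, Eq. (25) gives $c_{n_1}J_{n_1}=\chi_{n_1}(A_*)\langle U_*|1\rangle$. Setting $A=A_N$ in Eqs. (29) and (30) then yields

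$$
E(A_N)\,\langle U_*|1\rangle\sim-\epsilon_N. \tag{31}
$$

At a zero of order $d$, this proves $|A_N-A_*|\asymp|\epsilon_N|^{1/d}$.

Next, pair Eq. (25) with $U_*$ to obtain

$$
(A_*-A)\,\langle U_A|U_*\rangle=E(A)\,\langle U_*|1\rangle.
$$

The zero is therefore simple exactly when $\langle U_*|U_*\rangle\ne0$. In that case, Eq. (31) gives $A_N-A_*\sim\epsilon_N/\langle U_*|U_*\rangle$. With Eq. (27), this proves (iii).

**Radial functions** – Write $U=U_{A_N}$. Define $f^{(N)}\in\mathcal P_N$ by

$$
\langle f^{(N)}|q(\mathcal L)1\rangle=q(A_N)\langle U|1\rangle,\qquad \deg q<N.
$$

This relation also holds for $q=\chi_N$, where both sides vanish, and hence for all $q$ of degree $N$. It follows that $\hat L_Nf^{(N)}=A_Nf^{(N)}$.

By Eqs. (25) and (31), $U$ satisfies the same relation up to $O(\epsilon_N)$ for each fixed $q$. So $\pi_{n_1}(f^{(N)}-U)=O(\epsilon_N)$. For $n_1\le n<N$, Eqs. (29)–(31) give

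$$
\langle f^{(N)}-U|P_n\rangle=J_n\,O(\epsilon_N/\epsilon_n).
$$

Now $|J_n|$ equals $|\epsilon_n|^{1/2}$ up to a power of $n$. Summing with Eqs. (21) and (22), we get $f^{(N)}-\pi_NU=O(|\epsilon_N|^{1/2}e^{CN^{1/3}})$ on $[0,\xi_0]$.

It remains to estimate $U-\pi_NU$. Let $e_\eta=1/[2\pi i(\eta-\xi)]$. The polynomial $(\eta-\xi)(e_\eta-\pi_Ne_\eta)$ has degree at most $N$ and is orthogonal to $\mathcal P_{N-1}$. Computing its two coefficients and integrating over $\eta$ gives the Christoffel-Darboux remainder

$$
U-\pi_NU=\frac{k_{N-1}}{k_Nh_{N-1}}\int_{\Gamma'}H_{A_N}(\eta)\,\frac{P_{N-1}(\xi)Q_N(\eta)-P_N(\xi)Q_{N-1}(\eta)}{\eta-\xi}\,d\eta.
$$

By Eq. (22) and the bound following Eq. (28), this is also $O(|\epsilon_N|^{1/2}e^{CN^{1/3}})$. Since $U-U_*=O(\epsilon_N)$, statement (iv) follows.

**QNM frequencies** – The curves $\Sigma_\pm$ can be held fixed under small changes of $\omega$, so all the estimates above are locally uniform in $\omega$. The constants $D_N$ are analytic and nonzero in $\omega$. By Eq. (26), so is $E/F$. Hurwitz's theorem therefore applies to Eq. (7) with $A=A(\omega)$.

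At a simple QNM frequency $\omega_*$, Eq. (29) gives $\omega_N-\omega_*\asymp\epsilon_N(\omega_N)$, as in Eq. (31). This is $O(e^{-cN^{2/3}})$, so $\epsilon_N(\omega_N)\sim\epsilon_N(\omega_*)$. This proves (v).

## VII. Discussion and conclusions

We have shown that LF's tridiagonal matrix determines the exact radial spectrum, and we have computed the error made by truncating it. Although the matrix is not asymptotically diagonal, its recurrence has a solution that decays like $e^{-3\Lambda/2}$ for every $A$. That decay is what prevents pollution. The proofs of (ii)–(iv) use only Eqs. (1)–(3), so they apply to any confluent Heun operator of this form.

In physical terms,

$$
|\epsilon_N|\asymp N^{\frac23\mathrm{Re}\,\beta}\exp\big[-12\,|\delta\omega|^{1/3}N^{2/3}\cos\theta\big].
$$

On the whole physical sheet, including both sides of the negative imaginary axis, $\cos\theta\ge\frac12$. The rate vanishes only at $\arg\omega=-\pi$ and $2\pi$. Our comparison with Leaver's method is at equal matrix size; his matrix elements are cheaper to compute.

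Three limitations remain. First, the frequencies excluded by Eq. (3) are not covered. They include the polynomial cases studied by LF and the algebraically special frequency of Schwarzschild. Second, the estimates are for bounded $A$ and fixed subextremal spin, so they do not say how many of the $N$ eigenvalues are accurate at a given $N$. Third, we have expanded radial functions in polynomials, which does not show that the radial functions are themselves complete. A version of Eq. (28) that is uniform as $A$ grows with $n$ would be a first step on the last two points.
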